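\documentclass[a4paper,10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Hs}{\widetilde H^s(\Omega)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
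\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\title[General kernels in nonlocal porous medium equations]{Determination of general kernels and rough coefficients in nonlocal porous medium equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse problem for the nonlocal porous medium equation $\rho\p_tu+L_K(u^m)+qu=0$, $m>1$, where $\rho,q$ are bounded and measurable and the kernel $K$ is an unknown function of $2n$ variables. For $n\ge2$ we prove that the exterior Dirichlet-to-Neumann map determines $(\rho,K,q)$ in the class of all continuous, uniformly elliptic kernels. We assume neither unique continuation nor uniqueness in the linear elliptic inverse problem, and both fail in this class. Measurable kernels are determined exactly up to a bi-Lipschitz change of variables if $n\le2$, or if one of the two kernels being compared is continuous or satisfies unique continuation. For measurements on an arbitrary open set, we describe all nonuniqueness among operators with unique continuation.
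\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fractional Calder\'on problem asks for the potential $q$ in the equation $((-\Delta)^s+q)u=0$, posed in a bounded domain $\Omega\subset\R^n$, from measurements in the exterior $\Omega_e=\R^n\setminus\overline\Omega$. Ghosh, Salo and Uhlmann \cite{GSU} solved it by means of the following property.

\medskip
\noindent\emph{\textbf{Unique continuation principle (UCP).} An operator $L$ has the UCP if every $v\in H^s(\R^n)$ with $v=Lv=0$ in a nonempty open set vanishes identically.}
\medskip

A harder task is to recover the operator itself within the class
\[
L_Kv(x)=\mathrm{P.V.}\int_{\R^n}J(x,y)(v(x)-v(y))\,dy,\qquad J(x,y)=\frac{K(x,y)}{|x-y|^{n+2s}}.
\]
Here $K$ is measurable, symmetric and \emph{uniformly elliptic}, that is, bounded above and below by positive constants. The uniqueness results we know of concern kernels described by functions of at most $n$ variables. They cover fractional conductivities $K=\gamma^{1/2}(x)\gamma^{1/2}(y)$ \cite{CRZ}, recently with $\gamma\in L^\infty$ \cite{UZ}, fractional powers of Laplace--Beltrami operators \cite{FGK}, and stable kernels $K=k((x-y)/|x-y|)$ \cite{Lin}. A general kernel is not determined by the elliptic Dirichlet-to-Neumann (DN) map $\Lambda_K$, see Example~\ref{ex:ell}. In this article we show that a nonlinear diffusion driven by $L_K$ does determine it.

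\subsection{Local and nonlocal porous medium equations}

Inverse problems for the local porous medium equation were solved by C\^arstea, Ghosh and Nakamura \cite{CGN} and, with absorption, by C\^arstea, Ghosh and Uhlmann \cite{CGU}. Li \cite{Li} treated the operator $(-\operatorname{div}\gamma\nabla)^s$. The work closest to ours is that of Lin and Zimmermann \cite{LZ} on the nonlocal porous medium equation (NPME)
\begin{equation}\label{eq:main}
\begin{cases}
\rho\p_tu+L_K(u^m)+qu=0&\text{in }\Omega\times(0,T),\\
u^m=f&\text{in }\Omega_e\times(0,T),\\
u(0)=0&\text{in }\Omega.
\end{cases}
\end{equation}
These articles recover the leading coefficient by reducing the problem to the linear elliptic one.

\subsection{Inverse problem for nonlocal porous medium equations}

Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $0<s<1$, $m>1$ and $T>0$. A triple $(\rho,K,q)$ is \emph{admissible} if $K$ is as above, $\rho\in L^\infty(\Omega)$ is uniformly elliptic and $0\le q\in L^\infty(\Omega)$. For a nonempty open set $W\subset\Omega_e$, the DN map of \eqref{eq:main} is
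\[
\Lambda^W_{\rho,K,q}f=L_K(u^m)|_{W\times(0,T)},\qquad 0\le f\in C_c^\infty([0,T]\times W).
\]
Given two triples, we write $\Lambda_j^W=\Lambda^W_{\rho_j,K_j,q_j}$.

\begin{question}[{\cite[Question 1]{LZ}}]\label{q}
Is $(\rho,K,q)$ determined by the DN map?
\end{question}

The main theorem of \cite{LZ} answers this positively, with partial data, under three hypotheses. The coefficients $\rho_j,q_j$ are $C^{1,\alpha}$, both operators have the UCP, and the operators are \emph{measurement equivalent}. The last hypothesis means that equality of the partial elliptic DN maps is assumed to imply $K_1=K_2$. For full data we remove all three.

We say that $K$ has \emph{directional limits} if for each $x_0\in\overline\Omega$ there is a measurable function $k$, homogeneous of degree zero, such that $K(x,y)-k(x-y)\to0$ as $x,y\to x_0$, $x\neq y$. Continuous kernels and stable kernels have this property. We write $j_\Theta=|\det D\Theta|$.

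\begin{theorem}[Full data]\label{thm:full}
Let $(\rho_j,K_j,q_j)$, $j=1,2$, be admissible, and assume one of the following:
\begin{enumerate}[(a)]
\item $n\le2$;
\item $K_1$ has directional limits;
\item $L_{K_1}$ has the UCP.
\end{enumerate}
Then $\Lambda_1^{\Omega_e}=\Lambda_2^{\Omega_e}$ if and only if there is a bi-Lipschitz map $\Theta$ of $\R^n$, equal to the identity on $\Omega_e$, such that almost everywhere
\begin{equation}\label{eq:gauge}
\rho_2=j_\Theta\,\rho_1\circ\Theta,\quad q_2=j_\Theta\,q_1\circ\Theta,\quad
J_2(x,y)=j_\Theta(x)j_\Theta(y)J_1(\Theta x,\Theta y).
\end{equation}
\end{theorem}

No extra assumption is made on $K_2$. If both kernels are continuous and $n\ge2$, the change of variables disappears.

\begin{corollary}\label{cor}
Let $n\ge2$ and let $(\rho_j,K_j,q_j)$ be admissible with $K_1,K_2$ continuous. If $\Lambda_1^{\Omega_e}=\Lambda_2^{\Omega_e}$, then $K_1=K_2$ in $\R^{2n}$, and $\rho_1=\rho_2$, $q_1=q_2$ a.e.\ in $\Omega$.
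\end{corollary}

The corollary is false for $n=1$, where \eqref{eq:gauge} preserves continuity whenever $\Theta$ is a smooth diffeomorphism. It was suggested in \cite[Section 1.2]{LZ} that nonuniqueness for $\Lambda_K$ should carry over to the NPME. Corollary~\ref{cor} and Example~\ref{ex:ell} show that it does not.

For partial data the UCP cannot simply be dropped (Example~\ref{ex:part}), but the other two hypotheses can.

\begin{theorem}[Partial data]\label{thm:part}
Let $(\rho_j,K_j,q_j)$ be admissible, let $L_{K_1}$ and $L_{K_2}$ have the UCP, and let $W\subset\Omega_e$ be open and nonempty. Denote by $B_K$ the bilinear form of $L_K$. Then $\Lambda_1^W=\Lambda_2^W$ if and only if there are a bi-Lipschitz map $\Theta$ of $\overline\Omega$ onto itself and a uniformly elliptic function $h$ on $\Omega$ such that $Vv=h\cdot(v\circ\Theta)$ maps $\Hs$ onto itself and
\begin{equation}\label{eq:pgauge}
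\begin{gathered}
h^{1+1/m}\rho_2=j_\Theta\,\rho_1\circ\Theta,\qquad h^{1+1/m}q_2=j_\Theta\,q_1\circ\Theta,\\
B_{K_2}(Vv+f,Vw+g)=B_{K_1}(v+f,w+g)
\end{gathered}
\end{equation}
for all $v,w\in\Hs$ and $f,g\in C_c^\infty(W)$. In this case the elliptic DN maps agree on $W$. If moreover $K_1=K_2$, then $\rho_1=\rho_2$ and $q_1=q_2$ a.e.\ in $\Omega$.
\end{theorem}

Taking for $W$ the intersection of the two measurement sets of \cite{LZ}, we recover the main theorem of that article, now for $L^\infty$ coefficients.

One case of Question~\ref{q} with full data is not settled here: $n\ge3$, and neither kernel has directional limits or the UCP. Remark~\ref{rem:open} isolates the missing step. It also shows that the conclusion of Theorem~\ref{thm:full} holds for an $L^\infty$-dense set of kernels $K_1$ in every dimension.

\subsection{Ideas of the proof}

We run both equations at once on two copies of $\Omega$ and regard the exterior datum as a control.
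\begin{enumerate}[(i)]
\item Equality of the DN maps gives a linear functional which vanishes on all solutions. Large data transfer this property to formal expansions about an equilibrium, where the sign condition on $f$ no longer matters. Such expansions are a form of higher order linearization \cite{KLU}.
\item Fast oscillations produce new controls with the same property. This is the saturation method of control theory \cite{JK,AS}. We show that the closure of a maximal space of controls is the $L^2$ space of a $\sigma$-algebra.
\item We prove that this $\sigma$-algebra separates the points of $\Omega$. This is an analogue of Newman's theorem \cite{Ne} that a periodic homeomorphism of $\R^n$ which fixes an open set is trivial. Only this step uses (a), (b) or (c).
\end{enumerate}
The passage from an intertwining operator to a point map is in the spirit of \cite{Ar}. The proof of Theorem~\ref{thm:part} combines large data asymptotics as in \cite{CGU,Li,LZ} with the equimeasurability idea of Plotkin and Rudin \cite{Ru}. It identifies points by the values of solutions, as in \cite{LLS}.

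\subsection{Structure of the paper}

Section~\ref{sec:pre} collects the linear theory, and Section~\ref{sec:fwd} solves the forward problem. Section~\ref{sec:DN} contains first consequences of the equality of DN maps and two examples. Steps (i) and (ii) are carried out in Section~\ref{sec:inv}, and step (iii) in Section~\ref{sec:rig}. The main results are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

We write $a\asymp b$ if $a/b$ lies between two positive constants. All $\sigma$-algebras are taken modulo null sets, and we call one \emph{full} if it contains all measurable sets.

\subsection{Nonlocal operators}

Let $\Hs$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, and put
\[
B_K(v,w)=\frac12\iint J(x,y)(v(x)-v(y))(w(x)-w(y))\,dxdy.
\]
The factor $1/2$, absent in \cite{LZ}, only rescales $K$. Set $\mu=\rho\,dx$ and $Q=q/\rho$, and let $\ip{\cdot}{\cdot}$ be the inner product of $L^2(\mu)$. Let $A$ be the self-adjoint operator in $L^2(\Omega,\mu)$ given by the form $B_K$ on $\Hs$, and let $G=A^{-1}$. The operator $G$ preserves positivity and is compact from $L^2$ to $\Hs$. It is bounded on every $L^r$, and the Sobolev inequality implies that it maps $L^r$ to $L^\infty$ for large $r$ \cite[Section 2.4]{Da}.

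For $f\in C_c^\infty(\Omega_e)$ we define on $\Omega$
\[
b_f=\rho^{-1}\int J(\cdot,y)f(y)\,dy,\qquad Pf=Gb_f.
\]
The function $b_f$ is bounded, and it is uniformly elliptic if $0\le f\not\equiv0$. For $v\in\Hs$ we have
\begin{equation}\label{eq:P}
B_K(v,Pf)=\ip{v}{b_f}=-B_K(v,f).
\end{equation}
Thus $Pf+f$ is the $L_K$-harmonic function with exterior value $f$, and $P$ does not depend on $\rho$. If $v$ is $B_K$-orthogonal to all $Pf$ with $f\in C_c^\infty(W)$, then $v=L_Kv=0$ in $W$. This gives the Runge property of \cite{GSU}:
\begin{equation}\label{eq:runge}
\text{if $L_K$ has the UCP, then $P(C_c^\infty(W))$ is dense in $\Hs$.}
\end{equation}

\subsection{Semigroups and heat kernels}\label{sec:semi}

We use two known results.

First, a symmetric sub-Markovian semigroup is analytic on $L^r$ for $1<r<\infty$ \cite[Theorem 1.4.2]{Da}, and its generator has maximal $L^r$ regularity on $L^r$ \cite{La}. Let $a$ be uniformly elliptic and $\kappa\ge0$. Then $\cA=Aa+\kappa Q$ is conjugate, by multiplication with $a$, to $aA+\kappa Q$. The latter is the operator of a coercive Dirichlet form in $L^2(\mu/a)$. Hence both statements apply to $\cA$. Moreover $e^{-t\cA}$ is bounded on $L^\infty$ and, by interpolation, decays exponentially on $L^r$.

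Second, extend $\rho$ by $1$ to $\R^n$, and let $\cT_t$ be the semigroup of $(B_K,H^s(\R^n))$ in $L^2(\R^n,\mu)$. By Chen and Kumagai \cite{CK} and scaling, $\cT_t$ is a conservative Feller semigroup with a continuous symmetric kernel satisfying
\begin{equation}\label{eq:heat}
p_t(x,y)\asymp\frac{r^{2s}}{(r+|x-y|)^{n+2s}},\qquad t=r^{2s}>0.
\end{equation}
The associated process $Z$ has the jump intensity (L\'evy system) $\rho(x)^{-1}J(x,y)\,dy$. When it starts at $x$, its mean exit time from $B_r(x)$ is at least $cr^{2s}$.

Fix an increasing sequence $\chi_i\in C_c^\infty(\Omega_e)$ with $0\le\chi_i\le1$ which is eventually equal to $1$ on each compact subset of $\Omega_e$.

\begin{lemma}\label{lem:one}
We have $P\chi_i\uparrow1$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
We argue as in \cite{Bo}. Let $\tau$ be the exit time from $\Omega$. The L\'evy system formula gives $P\chi_i(x)=\mathbb E_x\chi_i(Z_\tau)$. Let $d=\dist(x,\p\Omega)$. By the exterior cone condition, the jump rate from $B_{d/2}(x)$ into $\Omega_e$ is at least $cd^{-2s}$. So the probability that $Z$ leaves this ball by a jump into $\Omega_e$ is bounded below, uniformly in $x$. Otherwise $Z$ almost surely lands in $\Omega$, because $|\p\Omega|=0$. By the strong Markov property, $Z_\tau\in\Omega_e$ almost surely.
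\end{proof}

\section{The forward problem}\label{sec:fwd}

From now on $u$ denotes the restriction of the solution to $\Omega$. By \eqref{eq:P}, problem \eqref{eq:main} reads $\p_tu+Au^m+Qu=b_{f(t)}$. Applying $G$, we write its weak formulation as
\begin{equation}\label{eq:int}
Gu(t)+\int_0^t(u^m+GQu)\,d\tau=Gu_0+\int_0^tGb\,d\tau,
\end{equation}
with $u_0=0$ and $b=b_f$.

\begin{proposition}\label{prop:fwd}
Let $u_0$ and $b$ be bounded and nonnegative. Then \eqref{eq:int} has a unique bounded solution $u\ge0$. It is weakly continuous in $t$, satisfies $u^m\in L^2(0,T;\Hs)$, and has the following properties:
\begin{enumerate}[(i)]
\item $\|u(t)\|_\infty\le\|u_0\|_\infty+\int_0^t\|b\|_\infty\,d\tau$;
\item $\|u(t)\|_2^2\le\|u_0\|_2^2+2\int_0^t\ip bu\,d\tau$;
\item if $u_0=0$ and $b$ is independent of $t$, then $u^m\le Gb$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Existence.} For a time step $\tau$, let $b_k$ be the mean of $b$ over the $k$-th step, and solve
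\[
(1+\tau Q)u_k+\tau Au_k^m=u_{k-1}+\tau b_k.
\]
With powers extended as odd functions, $v=u_k^m$ is the minimizer of a strictly convex coercive functional on $\Hs$. Testing with $v_-$ shows that $u_k\ge0$. Testing with $(v-c)_+$, with increasing Lipschitz approximations of $v^{1/m}$, and with $(v-Gb)_+$ gives the discrete versions of (i), (ii) and (iii). Let $u_\tau$ be the piecewise constant interpolant. Testing with $v$ bounds $u_\tau^m$ in $L^2(0,T;\Hs)$.

The function $u_\tau$ satisfies \eqref{eq:int} up to $O(\tau)$. Hence, along a subsequence, $u_\tau(t)\rightharpoonup u(t)$ in $L^2$ for all $t$, and $u_\tau^m\rightharpoonup w$ in $L^2(0,T;\Hs)$. By compactness of $G$,
\[
\int_0^T\ip{u_\tau}{u_\tau^m}\,dt=\int_0^TB_K(Gu_\tau,u_\tau^m)\,dt\to\int_0^T\ip uw\,dt.
\]
Minty's monotonicity argument gives $w=u^m$, and the estimates pass to the limit.

\emph{Step 2: Uniqueness.} Let $e=u-\tilde u$ be the difference of two solutions, and write $u^m-\tilde u^m=ae$ with $a\ge0$ bounded. Choose bounded functions $a_k\ge1/k$, piecewise constant in $t$, with $\|a_k-a\|_{L^2}\le C/k$. Given $\psi_0\in\Hs$ with $|\psi_0|\le1$, solve $\p_t\psi=a_kA\psi$ backwards from $\psi(t_0)=\psi_0$. Then $|\psi|\le1$ and $\iint a_k|A\psi|^2\,d\mu dt\le B_K(\psi_0,\psi_0)$. Therefore
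\[
\ip{e(t_0)}{\psi_0}=\int_0^{t_0}\ip{e}{(a_k-a)A\psi-Q\psi}\,dt
\le Ck^{-1/2}+\|Q\|_\infty\int_0^{t_0}\|e\|_1\,dt.
\]
Let $k\to\infty$, take the supremum over $\psi_0$ and apply Gronwall's lemma.
\end{proof}

\section{DN maps and changes of variables}\label{sec:DN}

\subsection{DN maps}

For $g\in C_c^\infty(W)$ and a.e.\ $t$, the DN map is defined by
\[
(\Lambda^W_{\rho,K,q}f)(t)(g)=B_K(u^m(t)+f(t),g)=B_K(f(t),g)-\ip{b_g}{u^m(t)}.
\]
To compare two triples, let $X=\Omega\sqcup\Omega$, where the $j$-th copy carries the $j$-th triple. Functions on $X$ are pairs $\phi=(\phi_1,\phi_2)$. The objects $\mu,Q,A,G,b_f,Pf$ and the solution $u$ with datum $f$ are defined on $X$ componentwise. Fix $0\le f_*\in C_c^\infty(W)$ with $f_*\not\equiv0$, and put
\[
\sigma=(1,-1),\qquad b_*=b_{f_*},\qquad \ell(\phi)=\ip{\sigma b_*^m}{\phi}.
\]

\begin{lemma}\label{lem:first}
Let $\Lambda_1^W=\Lambda_2^W$. Then $B_{K_1}=B_{K_2}$ on $C_c^\infty(W)$. Moreover, every solution $u$ with datum supported in $W$ satisfies $\ip{\sigma b_g}{u^m(t)}=0$ for $g\in C_c^\infty(W)$ and a.e.\ $t$, and $\ell(u(t))=0$ for all $t<T$.
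\end{lemma}

\begin{proof}
Take $f\ge0$ independent of $t$ and let $t\to0$. Since $u(t)=O(t)$, we get $B_{K_1}(f,g)=B_{K_2}(f,g)$. By linearity the first assertion follows, and with it the second.

Fix $t_0<T$ and $\lambda>0$. Let $0\le\zeta\in C_c^\infty(t_0,t_0+\tau)$ have integral one, and let $u_\tau$ be the solution with datum $f+\lambda\zeta f_*$. It is bounded uniformly in $\tau$, and $u_\tau(t_0)=u(t_0)$. By \eqref{eq:int},
\[
u_\tau(t)-u(t_0)-\lambda b_*\int_{t_0}^t\zeta\rightharpoonup0\quad\text{as }\tau\to0,
\]
uniformly for $t_0\le t\le t_0+2\tau$. Insert this into Proposition~\ref{prop:fwd}(ii) with initial time $t_0$. For $t_0+\tau\le t\le t_0+2\tau$ we obtain $\|u_\tau(t)\|_2^2\le\|u(t_0)+\lambda b_*\|_2^2+o(1)$, so the convergence is strong for these $t$. Hence
\[
\ip{\sigma b_*}{(u(t_0)+\lambda b_*)^m}=0\quad\text{for all }\lambda>0.
\]
In the expansion as $\lambda\to\infty$, the coefficient of $\lambda^{m-1}$ is $m\,\ell(u(t_0))$.
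\end{proof}

\subsection{Changes of variables}

\begin{lemma}\label{lem:suff}
The conditions in Theorems~\ref{thm:full} and \ref{thm:part} are sufficient for the equality of the DN maps.
\end{lemma}

\begin{proof}
Condition \eqref{eq:gauge} implies \eqref{eq:pgauge} with $h=1$ and $W=\Omega_e$. So assume \eqref{eq:pgauge}, and put $\tilde Vu=h^{1/m}u\circ\Theta$. Then $\ip{\tilde Vu}{Vw}_{\mu_2}=\ip uw_{\mu_1}$. This gives $G_2\tilde V=VG_1$ and $\tilde Vb_{f,1}=b_{f,2}$. Also $\tilde VQ_1=Q_2\tilde V$ and $(\tilde Vu)^m=V(u^m)$. Thus $\tilde V$ maps solutions of \eqref{eq:int} to solutions with the same datum. The Neumann data agree by \eqref{eq:pgauge}.
\end{proof}

For a $\sigma$-algebra $\cF$ on $X$, let $\cF_j$ be its trace on the $j$-th copy of $\Omega$.

\begin{lemma}\label{lem:graph}
Let $\pi=(\pi_1,\pi_2)$ be a finite measure on $X$ equivalent to $\mu$. Assume that $\cF_1$ is full and that $\int\sigma\phi\,d\pi=0$ for all bounded $\cF$-measurable $\phi$. Then there is a measurable map $\Theta\colon\Omega\to\Omega$ with $\Theta_\#\pi_2=\pi_1$ such that the $\cF$-measurable functions are exactly the pairs $(v,v\circ\Theta)$.
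\end{lemma}

\begin{proof}
Extend the identity map of the first copy to an $\cF$-measurable map $(\mathrm{id},\Theta)\colon X\to\R^n$. All pairs $(v,v\circ\Theta)$ are $\cF$-measurable, and hence $\Theta_\#\pi_2=\pi_1$. If $\phi$ is $\cF$-measurable, then so is the set where $\phi\ne(\phi_1,\phi_1\circ\Theta)$. This set is null in the first copy, and therefore also in the second.
\end{proof}

We will also use the following observation. If $vw=0$, then $B_K(v,w)=-\iint J(x,y)v(x)w(y)\,dxdy$. Suppose that $\Theta$ maps an open set $O$ into itself, and that $Vv=h\cdot(v\circ\Theta)$ satisfies $B_{K_2}(Vv,Vw)=B_{K_1}(v,w)$ on $C_c^\infty(O)$. Taking $v,w\ge0$ with disjoint supports, we get
\begin{equation}\label{eq:jump}
(\Theta\times\Theta)_\#\big(h(x)h(y)J_2\,dxdy\big)=J_1\,dxdy\quad\text{off the diagonal of }O\times O.
\end{equation}

\subsection{Two examples}

Let $\chi\in C_c^\infty(\Omega)$ be nonzero with mean zero. Replacing $J$ by $J+\tau\chi(x)\chi(y)$, with $\tau>0$ small, gives an admissible kernel $K_\tau$. It is continuous if $K$ is, and
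\[
B_{K_\tau}(v,w)=B_K(v,w)-\tau\int\chi v\,dx\int\chi w\,dx.
\]

\begin{example}\label{ex:ell}
Let $B\Subset B'\Subset\Omega$ be balls with common center $x_0$. Using cutoffs, choose a smooth admissible $K$ which equals $1$ near the diagonal and for which $J(x,y)=|x_0-y|^{-n-2s}$ when $x\in B$ and $y\notin B'$. Let $\psi\in C_c^\infty(B)$ be nonzero with mean zero. Then $\chi=L_K\psi$ is smooth and nonzero, has mean zero, and vanishes outside $B'$. In particular the UCP fails. Every $v$ which is $L_K$-harmonic in $\Omega$ satisfies $\int\chi v\,dx=B_K(\psi,v)=0$. Thus the continuous kernels $K$ and $K_\tau$ have the same full elliptic DN map.
\end{example}

\begin{example}\label{ex:part}
Let $\Omega$ be the unit ball, $W=\{2<|y|<3\}$, $\rho=1$ and $q=0$. Choose a smooth admissible $K$ with $K(-x,-y)=K(x,y)$ and $J(x,y)=|y|^{-n-2s}$ on $\Omega\times W$. Each $b_f$ is constant in $x$, so all solutions are even. If $\chi$ is odd, then $K$ and $K_\tau$ have the same solutions and the same map $\Lambda^W$.

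They are not related by \eqref{eq:pgauge}. Otherwise the identity $\tilde Vb_{f,1}=b_{f,2}$ would force $h=1$, and $V$ would be a unitary equivalence between $G$ and $G_\tau$. But $G\le G_\tau$ and $G\ne G_\tau$, so these compact operators have different eigenvalues.
\end{example}

\section{Invisible controls}\label{sec:inv}

In this section we assume $\Lambda_1^{\Omega_e}=\Lambda_2^{\Omega_e}$ for two arbitrary admissible triples, and all functions are defined on $X$. Our goal is the following statement.

\begin{proposition}\label{prop:alg}
There is a $\sigma$-algebra $\cF$ on $X$ such that $H=L^2(X,\cF,\mu)$ contains $b_f$ for all $f\in C_c^\infty(\Omega_e)$, satisfies $GH\subset H$, and
\begin{equation}\label{eq:alg}
\ip\sigma\phi=0,\qquad \ip{\sigma\phi}{GQ\phi}=\frac m2\ip{\sigma\phi^2}{b_*^{-1}GQb_*}\qquad\text{for all }\phi\in H.
\end{equation}
\end{proposition}

\subsection{Formal solutions}

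Let $I=(-\infty,0)$ and $\cX_r=L^r(I\times X,(1+t^2)^{-1}dt\,d\mu)$. The space $\cX=\bigcap_{1<r<\infty}\cX_r$ is a Fr\'echet algebra which contains all bounded functions.

\begin{lemma}\label{lem:M}
Let $a$ be uniformly elliptic, $\kappa\ge0$ and $1<r<\infty$. The operator $z\mapsto\p_tGz+az+\kappa GQz$ is an isomorphism from $\{z\in\cX_r:\p_tGz\in\cX_r\}$ onto $\cX_r$. Its inverse $\cM$ is a causal convolution in $t$. If $R^\nu\to R$ in $\cX$ and $c^\nu\to c$ weakly-$*$ in $L^\infty(I)$, then $\cM(c^\nu R^\nu)\to\cM(cR)$ in $\cX$.
\end{lemma}

\begin{proof}
Let $\cA=Aa+\kappa Q$, so that $G\cA=a+\kappa GQ$. A solution of the homogeneous equation is an orbit of $e^{-t\cA}$. By exponential decay it belongs to $\cX_r$ only if it is zero. A solution with right hand side $R$ is
\[
\cM R=\cA\int_{-\infty}^te^{-(t-\tau)\cA}a^{-1}R\,d\tau-\int_{-\infty}^te^{-(t-\tau)\cA}\kappa Qa^{-1}R\,d\tau.
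\]
Split $I$ into unit intervals $I_i$. By maximal regularity, analyticity and exponential decay, $\cM$ maps $L^r(I_i\times X)$ to $L^r(I_j\times X)$ with norm at most $Ce^{-c|i-j|}$. Hence it is bounded on $\cX_r$.

By boundedness and density, it suffices to prove the last assertion for $R^\nu=R=\zeta(t)Gv$ with $\zeta\in C_c(I)$ and $v\in L^\infty$. In this case $\cM(c^\nu R)=\int_{-\infty}^tc^\nu\zeta\,e^{-(t-\tau)\cA}v\,d\tau$. This is uniformly bounded and converges in $L^r(X)$ for each $t$.
\end{proof}

A \emph{field} is a map $N(y)=\varphi(\cdot,y)+\kappa GQy$, where $\kappa\in\R$ and $\varphi$ is a finite sum of terms $g\,(y+c)^\gamma$ with $g,c\in L^\infty(X)$, $c\ge0$ and $\gamma\in\R$. Fields are analytic on the set of uniformly elliptic functions $y$. We topologize them by the seminorms $|\kappa|$ and $\sup_{1/i\le y\le i}\|\p_y^j\varphi(\cdot,y)\|_\infty$. A \emph{base} is a pair $(N,\bar y)$ such that $\bar y$ is uniformly elliptic, $N(\bar y)=0$, and $N'(\bar y)=a+\kappa GQ$ with $a,\kappa$ as in Lemma~\ref{lem:M}.

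A \emph{control} $(\beta,F)$ consists of two step functions on $I$ with finitely many steps. The values of $\beta$ lie in $L^\infty(X)$, and the values of $F$ are fields. Its \emph{formal solution} at the base $(N,\bar y)$ is the formal power series $y=\sum_{k\ge0}\delta^ky_k$, with $y_0=\bar y$ and $y_k\in\cX$, which satisfies
\begin{equation}\label{eq:formal}
\p_tG(y-\delta\beta)+N(y)+\delta F(y)=0.
\end{equation}
It exists and is unique. Indeed, \eqref{eq:formal} is equivalent to
\[
y_1=\beta-\cM\big(N'(\bar y)\beta+F(\bar y)\big),\qquad y_k=-\cM R_k\quad(k\ge2),
\]
where $R_k$ is the coefficient of $\delta^k$ in $(N+\delta F)(\sum_{j<k}\delta^jy_j)$. Thus $y_k$ is a homogeneous polynomial of degree $k$ in $(\beta,F)$.

Write $F=\sum c_i(t)F_i$ with fixed fields $F_i$. The recursion makes sense for all $\beta,c_i\in\cX$. By H\"older's inequality, $y_k\in\cX_2$ depends continuously on $\beta,c_i\in\cX_{2k}$ and on the $F_i$. We refer to this as \emph{continuity}.

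\begin{definition}
Let $U\subset L^\infty(X)$ and $\cN$ be linear spaces of functions and of fields. The pair $(U,\cN)$ is \emph{invisible} at a base if, for every control with values in $U\times\cN$, we have $\ell(y_k(t))=0$ for all $k\ge0$ and a.e.\ $t$.
\end{definition}

For $\eps\ge0$ and a function $b$ with $b_*/2\le b\le2b_*$, we put
\[
N_0(y)=y^m+\eps GQy-1,\qquad
N_1(y)=\begin{cases}b^{m-1}y-b^m,&m\ne2,\\ by-b^2+\frac\eps2GQb,&m=2,\end{cases}
\]
and $N_\theta=(1-\theta)N_0+\theta N_1$ for $0\le\theta\le1$. If $\eps=0$, then $N_\theta$ acts pointwise and has a unique zero, which lies between $1$ and $b$. Its derivative there is bounded below in terms of $b_*$ and $m$. By the implicit function theorem there is $\eps_0>0$, independent of $b$, such that this zero extends to an analytic family $\bar y_\theta$ of uniformly elliptic zeros for $(\theta,\eps)\in[0,1]\times[0,\eps_0]$. Each $(N_\theta,\bar y_\theta)$ is a base, which we call the base $\theta$. The base $0$ does not depend on $b$, and we may assume $\bar y_0\ge1/2$.

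\subsection{Asymptotic analysis}

Let $U_0=\{b_f:f\in C_c^\infty(\Omega_e)\}$.

\begin{lemma}\label{lem:start}
For every $\eps\in[0,\eps_0]$, the pair $(U_0,\R N_0)$ is invisible at the base $0$.
\end{lemma}

\begin{proof}
By continuity, it suffices to treat $\beta=b_{g(t)}$ and $F=c(t)N_0$ with $g\in C_c^\infty(I\times\Omega_e)$ and $c\in C_c^\infty(I)$. Choose $T_0$ so that both vanish for $t\le-T_0$. Then so do the $y_k$ with $k\ge1$. They are smooth in $t$ with values in every $L^r$, because $\cM$ is a convolution. Since $G$ maps $L^r$ to $L^\infty$, the equation for $y_k$ shows inductively that they are bounded. These bounds are uniform in $\eps$, and $y_k\in\cX_2$ is analytic in $\eps\in[0,\eps_0]$.

Fix $l$, and let $\delta$ be a small real number. Then $Y=\sum_{k\le l}\delta^ky_k\ge1/4$ solves \eqref{eq:formal} up to an error $O(|\delta|^{l+1})$ supported in $[-T_0,0]$.

For large $i$, the datum $f=\chi_i+\delta\p_tg/(1+\delta c)$ is nonnegative. For small $\eps>0$, let $u\ge0$ solve
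\[
\p_tGu+(1+\delta c)(u^m+\eps GQu-Pf)=0,\qquad u(-T/(2\eps))=0.
\]
In the time variable given by $d\tau=\eps(1+\delta c)\,dt$, the function $\eps^{-1/(m-1)}u$ solves \eqref{eq:main} with datum $\eps^{-m/(m-1)}f$ on an interval shorter than $T$. So $\ell(u)=0$ by Lemma~\ref{lem:first}. Moreover, $u$ solves \eqref{eq:formal} up to the error $(1+\delta c)(P\chi_i-1)$, which tends to zero as $i\to\infty$ by Lemma~\ref{lem:one}.

Let $w=u-Y$, and let $R$ be the difference of the two errors. We pair the equation for $w$ with $w$ and use $(u^m-Y^m)w\ge Y^{m-1}w^2$. For small $\eps$ this gives
\[
\frac d{dt}\ip{Gw}w+c_1\|w\|_2^2\le C\|R\|_2^2 .
\]
Since $\ip{Gw}w\le C\|w\|_2^2$, the initial discrepancy decays exponentially. Letting $i\to\infty$, we find
\[
\Big\|\sum_{k\le l}\delta^k\ell(y_k)\Big\|_{L^2(-T_0,0)}\le C\big(|\delta|^{l+1}+e^{-c_2/\eps}\big),
\]
with constants independent of $\delta$ and $\eps$. Define $\delta_\eps$ by $\delta_\eps^{l+1}=e^{-c_2/\eps}$, and insert $\delta=j\delta_\eps$ for $j=0,\dots,l$. It follows that $\ell(y_k)=O(\delta_\eps)$ for $k\le l$. So $\ell(y_k)$ vanishes to infinite order at $\eps=0$. Being analytic in $\eps$, it vanishes on $[0,\eps_0]$.
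\end{proof}

\subsection{Saturation}

From now on $\eps=\eps_0$. A control takes only finitely many values. Hence Zorn's lemma gives a maximal subspace $U\supset U_0$ of $L^\infty(X)$ for which $(U,\R N_0)$ is invisible at the base $0$. For $v\in U$, the control $(1_{(-1,0)}v,0)$ has $y_1(t)=e^{-(t+1)\cA}v$ for $t>-1$. Letting $t\downarrow-1$, we see that $\ell=0$ on $U$.

In the next three lemmas we fix $b\in U$ with $b_*/2\le b\le2b_*$, and we put $\cN=\spn\{N_0,N_1\}$.

\begin{lemma}\label{lem:avg}
The pair $(U,\cN)$ is invisible at the base $0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Fast oscillations.} Let $D_j(y)=\p_\lambda^jN_0(y+\lambda b)|_{\lambda=0}$ for $j\ge0$. We claim that $(U,\spn\{D_j\}_{j\ge0})$ is invisible.

Fix $l$, a $U$-valued step function $\beta$, and real step functions $c_0,d_1,\dots,d_l$ with $0<d_i<1/(2l)$. Choose disjoint sets $I_0^\nu,\dots,I_l^\nu\subset I$, each a finite union of intervals, whose indicators converge weakly-$*$ to $1/2,d_1,\dots,d_l$ as $\nu\to\infty$. Let $\beta^\nu=\sum_{i=1}^li\,1_{I_i^\nu}b$, and let $y^\nu$ be the formal solution for the control $(\beta+\beta^\nu,2c_01_{I_0^\nu}N_0)$. Then $w^\nu=y^\nu-\delta\beta^\nu$ is annihilated by $\ell$, and
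\[
\p_tG(w^\nu-\delta\beta)+(1+2\delta c_01_{I_0^\nu})N_0(w^\nu)+\sum_{i=1}^l1_{I_i^\nu}\big(N_0(w^\nu+\delta ib)-N_0(w^\nu)\big)=0.
\]
By Lemma~\ref{lem:M} and induction, the coefficients of $w^\nu$ converge in $\cX$. The limit $w$ is annihilated by $\ell$ and solves
\[
\p_tG(w-\delta\beta)+(1+\delta c_0)N_0(w)+\sum_{j\ge1}\delta^jc_jD_j(w)=0,\qquad c_j=\frac1{j!}\sum_{i=1}^li^jd_i.
\]
The map $(d_1,\dots,d_l)\mapsto(c_1,\dots,c_l)$ is invertible. So $(c_1,\dots,c_l)$ ranges over an open set of step functions on any fixed partition.

Let $y$ be the formal solution for the control $(\beta,\sum_{j=0}^lc_jD_j)$. Let $y_{k,\gamma}$ be the part of $y_k$ of multidegree $\gamma$ in $(c_1,\dots,c_l)$. For $d\le l$, the coefficient $w_d$ is the sum of the $y_{k,\gamma}$ with $k+\sum_j(j-1)\gamma_j=d$. These terms have distinct multidegrees. Hence $\ell$ annihilates each of them, for all $c_1,\dots,c_l$. If $c_j=0$ for $j>j_0$ and $l\ge kj_0$, this covers all parts of $y_k$. Since $l$ is arbitrary, the claim follows.

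\emph{Step 2: Large shifts.} Let $\mathcal D$ be the closure of $\spn\{D_j\}$ in the space of fields. By continuity, $(U,\mathcal D)$ is invisible. A continuous linear functional, applied to $N_0(\cdot+\lambda b)$, gives an analytic function of $\lambda\ge0$. By the Hahn--Banach theorem, $N_0(\cdot+\lambda b)\in\mathcal D$ for all $\lambda\ge0$. As $\lambda\to\infty$, we have in each seminorm
\[
N_0(y+\lambda b)=\lambda^mb^m+\lambda\eps GQb+m\lambda^{m-1}b^{m-1}y+o(\lambda^{m-1}).
\]
Removing leading terms one after another, we first find $b^m\in\mathcal D$. We then find $b^{m-1}y\in\mathcal D$ if $m\ne2$, and $2by+\eps GQb\in\mathcal D$ if $m=2$. In both cases $N_1\in\mathcal D$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $U'\subset L^\infty(X)$ be a subspace. If $(U',\cN)$ is invisible at one base $\theta\in[0,1]$, then it is invisible at all of them.
\end{lemma}

\begin{proof}
Fix a control $(\beta,F)$, and let $y_k(\theta')$ be its coefficients at the base $\theta'$. They are analytic in $\theta'$ with values in each $\cX_r$, because the isomorphisms of Lemma~\ref{lem:M} have a fixed domain. We have $N_{\theta+\delta\tau}=N_\theta+\delta\tau(N_1-N_0)$. By uniqueness, the formal solution at the base $\theta$ for the control $(\beta,F+\tau(N_1-N_0))$ is therefore
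\[
\sum_{j,k}\delta^{k+j}\tau^j\,\p_\theta^jy_k(\theta)/j!.
\]
It is annihilated by $\ell$ for all $\tau\in\R$. So each $\ell(y_k(\cdot))$ vanishes to infinite order at $\theta$, and hence on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:sat}
The space $U$ is invariant under $S(t)=\exp(-tAb^{m-1})$.
\end{lemma}

\begin{proof}
Let $U'=\spn\bigcup_{t\ge0}S(t)U\subset L^\infty(X)$. By Lemmas~\ref{lem:avg} and \ref{lem:move}, $(U,\cN)$ is invisible at the base $1$. We show that $(U',\cN)$ is invisible there too. Lemma~\ref{lem:move} and the maximality of $U$ then give $U'=U$.

By continuity we may take $\beta=\sum_j1_{(t_j,0)}v_j$ with $t_j>-\infty$ and $v_j\in U'$. Since $N_1$ is affine, \eqref{eq:formal} is equivalent to
\[
y=\bar y_1+\delta\eta-\delta\cM F(y),\qquad \eta(t)=\sum_j1_{(t_j,0)}(t)S(t-t_j)v_j.
\]
Assume first that $F=0$ on $I_\tau=\bigcup_j[t_j-\tau,t_j]$ for some $\tau>0$. Then the restriction of $y_k$ to $I\setminus I_\tau$ depends only on the restriction of $\eta$, and it does so continuously in the norm of $\cX_{2k}$.

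By analyticity of $S$, a functional on $L^r$ which vanishes on $S(t)U$ for $0<t<\tau$ vanishes on $U'$. Thus each $v_j$ is an $L^r$ limit of finite sums $\sum_iS(\tau_i)v_{ji}$ with $0<\tau_i<\tau$ and $v_{ji}\in U$. Replace the jump $v_j$ at time $t_j$ by the jumps $v_{ji}$ at the times $t_j-\tau_i$. This gives $U$-valued controls whose functions $\eta$ converge to the given one on $I\setminus I_\tau$. Hence $\ell(y_k)=0$ on $I\setminus I_\tau$.

For general $F$, apply this to $1_{I\setminus I_\tau}F$ and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Let $H$ be the closure of $U$ in $L^2$. Let $b\in U$ with $b_*/2\le b\le2b_*$. The semigroup $S(t)$ is self-adjoint in $L^2(b^{m-1}\mu)$ and leaves $H$ invariant. So $H$ reduces the injective operator $(Ab^{m-1})^{-1}=b^{1-m}G$, and $b^{1-m}GH$ is dense in $H$. That is,
\begin{equation}\label{eq:GH}
\overline{GH}=b^{m-1}H.
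\end{equation}
The left side does not depend on $b$, so $(b/b_*)^{m-1}H=H$.

The bounded functions $\phi$ with $\phi H\subset H$ form a weakly-$*$ closed unital algebra. It therefore equals $L^\infty(\cF)$ for some $\sigma$-algebra $\cF$. We have shown that $b/b_*$ is $\cF$-measurable for $b\in U$ near $b_*$, and by linearity this holds for all $b\in U$. Since $b_*\in H$, we get $H=b_*L^2(\cF)$. By Lemma~\ref{lem:one} and \eqref{eq:GH}, $1\in\overline{GH}=b_*^mL^2(\cF)$. So $b_*$ is $\cF$-measurable, and $H=\overline{GH}=L^2(\cF)$. The first identity in \eqref{eq:alg} follows from $\ip\sigma\phi=\ell(b_*^{-m}\phi)$.

By Lemmas~\ref{lem:avg} and \ref{lem:move}, $\ell(\bar y_\theta)=0$ for all $\theta$. If $m=2$, then $\bar y_1=b-\frac\eps2b^{-1}GQb$. If $m\ne2$, then $\bar y_1=b$ and
\[
\p_\theta\bar y_\theta|_{\theta=1}=b^{1-m}N_0(b)=b-b^{1-m}+\eps b^{1-m}GQb.
\]
Since $b$ and $b^{1-m}$ lie in $H$, we get $\ell(b^{1-m}GQb)=0$ in both cases. Insert $b=b_*+\tau\phi$ with $\phi\in U$. The vanishing of the coefficient of $\tau^2$ is the second identity in \eqref{eq:alg}, which extends to $H$ by density.
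\end{proof}

\section{Invariant \texorpdfstring{$\sigma$}{sigma}-algebras}\label{sec:rig}

In this section we consider one admissible triple. A $\sigma$-algebra $\cF$ on $\Omega$ is \emph{invariant} if $L^2(\cF)$ contains all $b_f$ and is mapped into itself by $G$. We extend such an $\cF$ to $\R^n$ by adding all measurable subsets of $\Omega_e$. Let $E$ be the corresponding conditional expectation in $L^2(\R^n,\mu)$.

\subsection{The fibers}

\begin{lemma}\label{lem:fib}
Let $\cF$ be invariant.
\begin{enumerate}[(i)]
\item $E$ preserves $H^s(\R^n)$, satisfies $B_K(Ev,w)=B_K(v,Ew)$, and commutes with $\cT_t$.
\item There is a weakly continuous family of probability measures $\nu_x$ such that $Ev(x)=\int v\,d\nu_x$ for $v\in C_c(\R^n)$.
\item The \emph{fibers} $[x]=\supp\nu_x$ form a partition of $\R^n$ into compact sets, with $x\in[x]$, and $[x]=\{x\}$ for $x\notin\Omega$. The map $x\mapsto[x]$ is Lipschitz for the Hausdorff distance.
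\end{enumerate}
\end{lemma}

\begin{proof}
(i) The projection $E$ commutes with $G$. So it acts on $\Hs$, the domain of $A^{1/2}$, as a $B_K$-orthogonal projection. Write $v\in C_c^\infty(\R^n)$ as $v_0+v_1$, with $v_0\in\Hs$ and $v_1$ $L_K$-harmonic in $\Omega$. The maximum principle gives
\[
|v_1-P(\chi_iv)|\le\|v\|_\infty(1-P\chi_i)\quad\text{in }\Omega.
\]
By Lemma~\ref{lem:one}, $v_1$ is $\cF$-measurable, and so $Ev=Ev_0+v_1$. The decomposition is $B_K$-orthogonal. Hence $E$ is symmetric and contractive for $B_K$ on $C_c^\infty(\R^n)$, and by density on $H^s(\R^n)$. It follows that $E$ commutes with $\cT_t$.

(ii) For $v\in C_c(\R^n)$ we have $\|Ev-\cT_tEv\|_\infty\le\|v-\cT_tv\|_\infty\to0$. So $Ev$ is continuous, and the Riesz theorem provides $\nu_x$. Clearly $\nu_x=\delta_x$ for $x\notin\Omega$, and $\nu_x$ is a probability measure on $\overline\Omega$ for $x\in\Omega$.

(iii) Since $E$ fixes $Ev$ and $(Ev)^2$, the function $Ev$ equals $Ev(x)$ on $[x]$. Thus $\nu_{x'}=\nu_x$ for $x'\in[x]$. In terms of kernels, $E\cT_t=\cT_tE$ says that
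\begin{equation}\label{eq:pbar}
\bar p_t(x,y):=\int p_t(x,y')\,d\nu_y(y')=\int p_t(x',y)\,d\nu_x(x').
\end{equation}
So $\bar p_t(x,y)$ depends on $x$ only through $\nu_x$.

Fix $y$ and $t=r^{2s}$, and let $M=\sup_z\nu_y(B_r(z))$. By \eqref{eq:heat}, the bound $\bar p_t(x,y)\ge cr^{-n}M$ holds for some $x\in[y]$, and hence for all $x\in[y]$. By \eqref{eq:heat} again, it holds with a smaller $c$ whenever $\dist(x,[y])\le r$. On the other hand, covering dyadic annuli by balls of radius $r$ shows that
\[
\bar p_t(x',y)\le CR^{-2s}r^{-n}M\quad\text{if }\dist(x',[y])\ge Rr,\ R\ge1.
\]
Choose $R$ with $CR^{-2s}<c$. Since $r$ is arbitrary, we conclude that
\[
\dist(x',[y])\le R\dist(x,[y])\quad\text{whenever }\nu_{x'}=\nu_x.
\]
The choice $x\in[y]$, $x'=y$ gives $y\in[y]$. So the fibers are the level sets of $x\mapsto\nu_x$. The Lipschitz bound follows from $\dist(x,[y])\le|x-y|$.
\end{proof}

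\subsection{A theorem of Newman type}

\begin{proposition}\label{prop:rig}
Assume that $n\le2$, or that $K$ has directional limits, or that $L_K$ has the UCP. Then every invariant $\sigma$-algebra is full.
\end{proposition}

\begin{proof}
Under the UCP this follows from \eqref{eq:runge}, because $Pf\in L^2(\cF)$. In the other cases we show that all fibers are points, so that $E$ is the identity.

\emph{Case 1: $n=1$.} In any dimension, let $\Gamma$ be an arc which is a union of fibers and whose endpoints lie outside $\Omega$. Send $x\in\Gamma$ to the last point of $[x]$ along $\Gamma$. This map is continuous and fixes the endpoints, so it is onto. It is also idempotent, so it is the identity. Thus all fibers in $\Gamma$ are points. For $n=1$ we take $\Gamma=\overline\Omega$.

\emph{Case 2: $n=2$.} We use the structure of planar level sets, as in \cite{ABC}. The function $g(x)=\max\{x_1':x'\in[x]\}$ is Lipschitz, is constant on fibers, and equals $x_1$ outside $\Omega$. Let $S=[-a,a]^2$ contain $\overline\Omega$ in its interior. By Moore's theorem \cite{Mo}, a disjoint family of triods (Y-shaped unions of three arcs) in the plane is countable. Together with the coarea formula, this shows that for a.e.\ $\tau\in(-a,a)$ the set $S\cap\{g=\tau\}$ has finite length and contains no triod.

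Fix such a $\tau$. The level set separates the left side of $S$ from the right side. So one of its components $\Gamma$ contains both points $(\tau,\pm a)$. A continuum of finite length is arcwise connected \cite[Lemma 3.12]{Fa}, so $\Gamma$ contains an arc joining these two points. Near them, $\Gamma$ is a segment and coincides with the arc. Any further point of $\Gamma$ would therefore produce a triod, and so $\Gamma$ is this arc.

The union of the fibers $[x]$, $x\in\Gamma$, lies in the level set. It is connected, because the fibers vary continuously and one of them is a point. Hence it equals $\Gamma$. By Case~1, the fibers in $\Gamma$ are points. Then $x_1=g(x)=\tau$ on $\Gamma$, so $\Gamma=\{\tau\}\times[-a,a]$. Thus the fibers are points on a dense set, and by continuity everywhere.

\emph{Case 3: $K$ has directional limits.} Suppose that the continuous, compactly supported function $\diam[x]$ is not zero. For small $\eta>0$, choose $x$ with the least first coordinate among the points with $\diam[x]\ge\eta$. Then $\diam[x]=\eta$, and there is $x'\in[x]$ with $|x-x'|\ge\eta/2$.

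We work in the coordinates $z=(y-x)/\eta$. Then $x$ becomes $0$, and $x'$ becomes a point $e$ with $1/2\le|e|\le1$ and $e_1\ge0$. Every fiber which meets $\{z_1<0\}$ has diameter at most $1$. Along a sequence $\eta\to0$ we have $x\to x_0\in\overline\Omega$ and $e\to\bar e$. Let $k$ be the directional limit at $x_0$, and let $J_0(z)=k(z)|z|^{-n-2s}$.

The function $J_0$ is even and positive and decays at infinity, and the half-space $\{z_1<0\}$ is stable under translation by $-\bar e$. So $\p_{\bar e}J_0$ is a nonzero distribution in this half-space. Choose $0\le\phi\in C_c^\infty(\{z_1<0\})$ with
\[
\int J_0\phi\,dz=1,\qquad\gamma:=\int J_0\,\p_{\bar e}\phi\,dz\ne0.
\]
Let $\phi_L=\phi(\cdot/L)$ and $\psi_L=E\phi_L\ge0$. Then $|\psi_L-\phi_L|\le C/L$, and $\psi_L$ is supported within distance $1$ of $\supp\phi_L$. By homogeneity and the continuity of translations in $L^1_{\mathrm{loc}}$,
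\[
\int|J_0(z-e)-J_0(z)|\,|\psi_L-\phi_L|\,dz=o(L^{-1-2s})\quad\text{as }L\to\infty,
\]
uniformly in $\eta$. Hence, as $L\to\infty$ and $\eta\to0$,
\begin{align*}
J_0*\psi_L(0)&=L^{-2s}(1+o(1)),\\
J_0*\psi_L(e)-J_0*\psi_L(0)&=L^{-1-2s}(\gamma+o(1)).
\end{align*}
The function $R_0=(J_0*\psi_L)/(J_0*\psi_{2L})$ is continuous on $B_2(0)$, and we obtain
\[
R_0(e)/R_0(0)=1+(\gamma+o(1))/(2L).
\]
Fix $L$ so large that this quotient stays away from $1$ as $\eta\to0$. Write $J\psi=\int J(\cdot,y)\psi(y)\,dy$ and $R=J\psi_L/J\psi_{2L}$. By the definition of $k$, we have $R/R_0\to1$ uniformly on $B_2(0)$. So for small $\eta$, some constant separates the values of $R$ near $0$ from its values near $e$.

Let $\zeta\ge0$ be a continuous bump at $0$ with small support, and let $O=\{E\zeta>0\}$. This set is open and belongs to $\cF$. It contains $0$ and $e$, and it lies in $B_2(0)$ by Lemma~\ref{lem:fib}(iii). For $v\in C_c^\infty(O)$ and $\psi\in\{\psi_L,\psi_{2L}\}$, Lemma~\ref{lem:fib}(i) gives
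\[
\int v\,J\psi\,dy=-B_K(v,\psi)=-B_K(Ev,\psi)=\int Ev\,J\psi\,dy.
\]
Thus $\rho^{-1}J\psi$, and with it $R$, is $\cF$-measurable on $O$. We obtain a set $S\in\cF$ which contains a neighborhood of $0$ and misses a neighborhood of $e$. Let $v\ge0$ be a bump at $e$ supported in the latter. Then $Ev(0)>0$, so $0=\int_Sv\,d\mu=\int_SEv\,d\mu>0$. This is a contradiction.
\end{proof}

\section{Uniqueness of the inverse problem}\label{sec:proofs}

By Lemma~\ref{lem:suff}, only the necessity of \eqref{eq:gauge} and \eqref{eq:pgauge} remains to be shown.

\subsection{Full data}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
\emph{Step 1: Construction of $\Theta$.} Let $\cF$ be given by Proposition~\ref{prop:alg}. Its traces $\cF_1,\cF_2$ are invariant, and $\cF_1$ is full by Proposition~\ref{prop:rig}. Lemma~\ref{lem:graph} gives a map $\Theta$ with $\Theta_\#\mu_2=\mu_1$ such that $H$ is the graph of $Vv=v\circ\Theta$. Thus $V$ is an isometry onto $L^2(\cF_2)$, with $VG_1=G_2V$ and $Vb_{f,1}=b_{f,2}$.

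Extend $\Theta$ by the identity to $\R^n$. The two relations just obtained, \eqref{eq:P} and Lemma~\ref{lem:first} give $B_{K_2}(Vv,Vw)=B_{K_1}(v,w)$ on $C_c^\infty(\R^n\setminus\p\Omega)$. By \eqref{eq:jump}, we then have $B_{K_2}(Vv,Vv)=B_{K_1}(v,v)\in[0,\infty]$ for all measurable $v$. So $V$ maps $H^s(\R^n)$ onto its subspace of $\cF_2$-measurable functions and preserves the forms. By Lemma~\ref{lem:fib}(i), $\cT^2_tV=V\cT^1_t$.

For $v\in C_c(\R^n)$ it follows that $Vv$ is the uniform limit of the continuous functions $\cT_t^2Vv$. So $\Theta$ has a continuous representative. It is the identity outside $\Omega$, hence it has degree one and is onto.

\emph{Step 2: Determination of $K$ and $\rho$.} Let $\nu_y$, $[y]$ and $\bar p^2_t$ refer to $\cF_2$. In terms of kernels, the intertwining relation reads
\[
\bar p_t^2(x,y)=p_t^1(\Theta x,\Theta y).
\]
Put $x=y$, multiply by $t^{n/2s}$ and let $t\to0$. By \eqref{eq:heat}, \eqref{eq:pbar} and dominated convergence, $\nu_y(\{y\})\ge c>0$ for all $y$. So the fibers are finite, and each of their points has mass at least $c$. Comparing both sides once more by \eqref{eq:heat}, we get
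\[
|\Theta x-\Theta y|\asymp\dist(x,[y]).
\]
Thus $\Theta$ is Lipschitz and open, and its level sets are the finite sets $[y]$.

If $n=1$, openness implies that $\Theta$ is injective. If $n\ge2$, we use the theorem of \v Cernavski\u\i\ and V\"ais\"al\"a: the local indices of a discrete open map $\R^n\to\R^n$ are nonzero and all have the same sign (\cite{Va}, \cite[Section I.4]{Ri}). Their sum over a level set is the degree, which is one. So $\Theta$ is again injective. Hence $[y]=\{y\}$ and $\Theta$ is bi-Lipschitz. The formulas for $\rho_2$ and $J_2$ follow from $\Theta_\#\mu_2=\mu_1$ and \eqref{eq:jump}.

\emph{Step 3: Determination of $q$.} Let $D=Q_1-Q_2\circ\Theta^{-1}$. For $\phi=(v,Vv)$, the second identity in \eqref{eq:alg} becomes
\[
\ip v{G_1Dv}=\frac m2\ip{v^2}{b_{*,1}^{-1}G_1(Db_{*,1})},\qquad v\in L^2(\Omega,\mu_1).
\]
Given a measurable set $S\subset\Omega$, take $v_k\rightharpoonup0$ with $v_k^2=1_S$. The left side tends to zero, because $G_1$ is compact. As $S$ is arbitrary, $G_1(Db_{*,1})=0$, and therefore $D=0$.
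\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{thm:full} gives $\Theta$ satisfying \eqref{eq:gauge}. Let $x_0$ be a point of differentiability of $\Theta$ and a Lebesgue point of $j_\Theta$. Insert $x=x_0+\eta\xi$ and $y=x_0+\eta\xi'$ into \eqref{eq:gauge}, multiply by $\eta^{n+2s}$, and let $\eta\to0$. We find
\[
\frac{K_2(x_0,x_0)}{|\xi-\xi'|^{n+2s}}=\frac{j_\Theta(x_0)^2K_1(\Theta x_0,\Theta x_0)}{|D\Theta(x_0)(\xi-\xi')|^{n+2s}}.
\]
So $D\Theta$ is conformal almost everywhere. A bi-Lipschitz map of $\R^n$, $n\ge2$, with this property is a similarity. This is Liouville's theorem \cite[Chapter 5]{IM} for $n\ge3$, and it follows from Weyl's lemma for $n=2$. Since $\Theta$ fixes $\Omega_e$, it is the identity.
\end{proof}

\begin{remark}\label{rem:open}
Hypotheses (a)--(c) were used only to show that $\cF_1$ is full. We do not know whether Proposition~\ref{prop:rig} holds for all measurable kernels when $n\ge3$.

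It does hold for an $L^\infty$-dense set of kernels. Take nonzero $f,g\ge0$ in $C_c^\infty(\Omega_e)$ with disjoint supports. Approximate $R=b_f/b_g$ uniformly by an injective Borel function $\tilde R$. Multiply $K$ by $\tilde R(x)/R(x)$ on $\Omega\times\supp f$, and symmetrically. For the new kernel $b_f/b_g$ is injective, so it generates the full $\sigma$-algebra.
\end{remark}

\subsection{Partial data}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
We work on $X$ and put $\alpha=1/m$.

\emph{Step 1: Large data.} Let $0\le f\in C_c^\infty(W)$ and $g\in C_c^\infty(W)$. Let $u$ be the solution with the time-independent datum $\lambda f$. Pairing \eqref{eq:int} with $\sigma b_g$ and using Lemma~\ref{lem:first}, we get
\begin{equation}\label{eq:pair}
\Big\langle\sigma Pg,\;u(t)+Q\int_0^tu\,d\tau\Big\rangle=\lambda t\ip{\sigma b_g}{Pf}.
\end{equation}
Since $u^m\le\lambda Pf$, the left side is $O(\lambda^\alpha)$ as $\lambda\to\infty$. So both sides vanish for all $\lambda$. By \eqref{eq:P}, this means
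\begin{equation}\label{eq:ell}
B_{K_1}(P_1f,P_1g)=B_{K_2}(P_2f,P_2g),
\end{equation}
which extends to all $f\in C_c^\infty(W)$ by linearity. Together with Lemma~\ref{lem:first}, this shows that the elliptic DN maps agree on $W$.

By \eqref{eq:int}, $\lambda^{-1}\int_0^Tu^m\,dt\to TPf$. Since $\lambda^{-1}u^m\le Pf$, we get $\lambda^{-\alpha}u\to(Pf)^\alpha$ in $L^1(X\times(0,T))$. Passing to the limit in \eqref{eq:pair} and varying $t$, we obtain
\begin{equation}\label{eq:mom}
\ip{\sigma Pg}{(Pf)^\alpha}=\ip{\sigma QPg}{(Pf)^\alpha}=0.
\end{equation}

\emph{Step 2: Construction of $\Theta$ and $h$.} Let $\omega=Pf_*$. Since $|b_g|\le Cb_*$, we have $|Pg|\le C\omega$. In particular $\omega>0$ a.e., by \eqref{eq:runge}. Let $\cF$ be generated by the bounded functions $Pf'/\omega$ with $f'\in C_c^\infty(\{f_*>0\})$. Both traces of $\cF$ are full, again by \eqref{eq:runge}.

Insert $f=f_*+\sum_i\tau_if_i'$ into \eqref{eq:mom} and differentiate at $\tau=0$. Since $\alpha$ is not an integer, no Taylor coefficient of $(1+x)^\alpha$ vanishes. With $\pi=\omega^{1+\alpha}\mu$, we obtain
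\[
\int\sigma\frac{Pg}\omega\,\phi\,d\pi=\int\sigma Q\frac{Pg}\omega\,\phi\,d\pi=0
\]
for all polynomials $\phi$ in the generators. By the monotone class theorem this holds for all bounded $\cF$-measurable $\phi$.

Take $g=f_*$ and apply Lemma~\ref{lem:graph}. We get $\Theta$ with $\Theta_\#\pi_2=\pi_1$. Since $\cF_2$ is full, every measurable function on the second copy has the form $v\circ\Theta$. In particular $\Theta$ is injective off a null set. Put $h=\omega_2/(\omega_1\circ\Theta)$ and $Vv=h\cdot(v\circ\Theta)$. The identities above give
\begin{equation}\label{eq:rel}
\Theta_\#(h^{1+\alpha}\mu_2)=\mu_1,\qquad Q_2=Q_1\circ\Theta,\qquad P_2g=VP_1g\quad(g\in C_c^\infty(W)).
\end{equation}

\emph{Step 3: Bounds for $h$.} Let $u$ be the solution with datum $f_*$, so that $u\le\omega^\alpha$. Write $u_2/\omega_2^\alpha=w\circ\Theta$, and put $e=u_1-\omega_1^\alpha w$, which is bounded. By \eqref{eq:pair} and \eqref{eq:rel}, the function $e(t)+Q_1\int_0^te\,d\tau$ is orthogonal to all $P_1g$. So $e=0$, by \eqref{eq:runge} and Gronwall's lemma. Hence, for bounded $v$,
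\[
\int u_1(t)\,\omega_1v\,d\mu_1=\int u_2(t)\,\omega_2\,(v\circ\Theta)\,d\mu_2.
\]
By \eqref{eq:int} and Proposition~\ref{prop:fwd}(i), $u(t)/t\rightharpoonup b_*$ as $t\to0$. So the same identity holds with $b_*$ in place of $u(t)$. It gives $h^\alpha=b_{*,2}/(b_{*,1}\circ\Theta)$. Thus $h$ is uniformly elliptic, and $V$ is an isomorphism of $L^2(\Omega)$.

\emph{Step 4: Conclusion.} By \eqref{eq:ell}, \eqref{eq:rel} and \eqref{eq:runge}, $V$ is an isometry of $(\Hs,B_{K_1})$ onto $(\Hs,B_{K_2})$. With \eqref{eq:P} and Lemma~\ref{lem:first}, this gives the second line of \eqref{eq:pgauge}.

Let $j=h^{1+\alpha}\rho_2/(\rho_1\circ\Theta)\asymp1$, so that $\Theta_\#(j\,dx)=dx$ on $\Omega$. By \eqref{eq:jump},
\[
h(x)h(y)J_2(x,y)=j(x)j(y)J_1(\Theta x,\Theta y)\quad\text{a.e.\ in }\Omega\times\Omega.
\]
Hence $|\Theta x-\Theta y|\asymp|x-y|$ for a.e.\ pair $(x,y)$. By Fubini's theorem and the triangle inequality, $\Theta$ agrees a.e.\ with a bi-Lipschitz map on $\overline\Omega$. Its image is $\overline\Omega$, and $j=j_\Theta$. Together with \eqref{eq:rel}, this proves the first line of \eqref{eq:pgauge}.

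Finally, let $K_1=K_2$. Then $P_1=P_2$, so $V$ is the identity by \eqref{eq:rel} and \eqref{eq:runge}. Hence $h=1$ and $\Theta=\mathrm{id}$, and therefore $\rho_1=\rho_2$ and $q_1=q_2$.
\end{proof}

\end{document}
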